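\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,a4wide}
\usepackage{hyperref}

\newtheorem{pro}{Proposition}[section]
\newtheorem{teo}[pro]{Theorem}
\newtheorem{lema}[pro]{Lemma}
\newtheorem{coro}[pro]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[pro]{Remark}
\numberwithin{equation}{section}

\newcommand{\w}{\wedge}
\newcommand{\di}{\mathrm{d}}
\newcommand{\li}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ip}{\mathbin{\lrcorner}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[The second order obstruction for nearly $G_2$ structures]
{A short proof of the second order obstruction for nearly $G_2$ structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of P.-A.Nagy and U.Semmelmann which
determines the infinitesimal deformations of a compact nearly $G_2$ manifold that
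extend to second order. The argument uses only exterior calculus and Hodge theory
for the Laplacian, and it does not require the structure to be proper.
\end{abstract}
\maketitle

\section{Introduction}
Let $M^7$ be a closed, connected, oriented manifold. A $G_2$ structure
$\varphi\in\Omega^3(M)$ compatible with the orientation determines a metric $g$, a
volume form $\vol$ and a $4$-form $\psi=\star\varphi$. One calls $\varphi$
\emph{nearly $G_2$} when
\begin{equation}\label{str}
\di\varphi=\tau_0\psi
\end{equation}
for a constant $\tau_0\neq0$, which we keep fixed. The metric is then Einstein and
carries a real Killing spinor. The structure is \emph{proper} if this spinor is
unique up to scale.

B.Alexandrov and U.Semmelmann \cite{AlS} identified the infinitesimal deformations
of a proper structure, modulo diffeomorphisms, with the finite dimensional space
\begin{equation*}
\F_4:=\{\alpha\in\Omega^4_{27}:\di\star\alpha=-\tau_0\alpha\}.
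\end{equation*}
To decide which of them extend to second order, P.-A.Nagy and U.Semmelmann
\cite{NS} use the quadratic map $Q_2:\Lambda^4_{27}\to\Lambda^3$ characterised by
\begin{equation}\label{Q2}
Q_2(\alpha)\w(v\ip\psi)=2\,(\star\alpha)\w(v\ip\alpha)
\qquad\text{for all } v\in TM,
\end{equation}
and the resulting map
\begin{equation*}
\mathbb K:\F_4\to\F_4^*,\qquad
\mathbb K(\alpha)\gamma:=\int_MQ_2(\alpha)\w\gamma .
\end{equation*}
They normalise the volume form, which leads to the operator
\begin{equation*}
D\sigma:=\di\widehat\sigma-\tau_0\sigma,\qquad
\widehat\sigma:=-\star\sigma_1+\star\sigma_7-\star\sigma_{27}
\end{equation*}
on $4$-forms; subscripts indicate $G_2$-types. We give a new proof of their main
theorem, in the following form.

\begin{teo}\label{main}
Let $(M^7,\varphi)$ be a compact nearly $G_2$ manifold, proper or not. For
$\alpha\in\F_4$ the following are equivalent:
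\begin{itemize}
\item[(a)] there is a smooth curve of $G_2$ structures $(\varphi_t,\psi_t)$ with
$\psi_0=\psi$, $\dot\psi_0=\alpha$ and $\di\varphi_t-\tau_0\psi_t=O(t^3)$;
\item[(b)] the equation $D\psi_2=-\di Q_2(\alpha)$ has a solution
$\psi_2\in\Omega^4(M)$;
\item[(c)] $\mathbb K(\alpha)=0$.
\end{itemize}
Thus the infinitesimal deformations which are unobstructed to second order are
parametrised by $\mathbb K^{-1}(0)$.
\end{teo}

Condition (a) is the geometric meaning of being unobstructed to second order, and
(b) is the definition adopted in \cite[Defn.3.2]{NS}. For proper structures the
equivalence of (b) and (c) is \cite[Thm.1.1 and Thm.4.2]{NS}.

The difficulty is to show that (c) is sufficient, because the linearisation of
\eqref{str} is not elliptic. We observe that, on closed $4$-forms and modulo Lie
derivatives $\li_X\psi$, this linearisation has the same image as the symmetric
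operator $\di\star+\tau_0$ together with the forms $\di(f\varphi)$. Since
$\di\star$ squares to the Laplacian, Hodge theory solves the second order equation
up to an error $\li_X\psi$. An identity valid for all coclosed $G_2$ structures
shows that the error has no component in $\Omega^4_7$. One integration by parts
then shows that it is zero.

The proof in \cite{NS} splits $\Omega^4(M)$ into three $D$-invariant blocks, by
means of Bochner's formula, Obata's theorem and a variant of the Ebin slice, and
then computes the kernel of the adjoint of $D$. S.Dwivedi and R.Singhal \cite{DS}
treated the same problem independently, through a slice theorem derived from the
mapping properties of a modified Dirac operator. None of these tools is needed
below, and neither the Levi-Civita connection nor its curvature appears. Both
papers go on to show that all infinitesimal deformations of the Aloff-Wallach space
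$N(1,1)$ are obstructed. That is a separate computation, which we do not revisit.

Several of the ideas we use come from earlier work. The description of
nearly $G_2$ structures by exact $4$-forms and the duality map is due to N.Hitchin
\cite{Hi}. Allowing an auxiliary vector field in the equation, in order to reduce
the cokernel, is the method of L.Foscolo \cite{Fos} for nearly K\"ahler manifolds;
it was carried over to dimension $7$ in \cite{DS}. What we add is the direct
reduction to $\di\star+\tau_0$ in Proposition \ref{image}, and the elementary way
in which the vector field is removed afterwards.

\section{Preliminaries}
\subsection{Linear algebra}
We identify vectors and $1$-forms by the metric. We use the following standard
facts, see \cite{Br,Hi,Jo}. There is an orthogonal splitting
$\Lambda^4=\Lambda^4_1\oplus\Lambda^4_7\oplus\Lambda^4_{27}$ with
$\Lambda^4_1=\mathbb R\psi$ and $\Lambda^4_7=\{v\w\varphi:v\in TM\}$. We put
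$\Lambda^3_k=\star\Lambda^4_k$ and write $\Omega^p_k$ for the spaces of sections.
One has $\star^2=1$ and
\begin{equation}\label{alg}
\varphi\w\psi=7\,\vol,\qquad \star(v\w\varphi)=-v\ip\psi,\qquad
\varphi\w(v\ip\psi)=-4\,v\ip\vol .
\end{equation}
The wedge product of a $3$-form and a $4$-form of different types vanishes. In
particular, for $\eta\in\Lambda^3$ and $\sigma\in\Lambda^4$,
\begin{equation}\label{seven}
\eta_7=0\iff\eta\w\varphi=0,\qquad\quad
\sigma_7=0\iff\sigma\w(v\ip\psi)=0\ \text{ for all }v.
\end{equation}

The $GL^+(7)$-orbit of $\psi$ is open in $\Lambda^4$, with stabiliser $G_2$; its
elements are called positive. A positive $4$-form $\psi'$ determines, smoothly and
equivariantly, the oriented $G_2$ structure $\varphi'=\Theta(\psi')$ to which it is
dual. The differential of $\Theta$ at $\psi$ is
\begin{equation}\label{J}
J\sigma=\tfrac34\star\sigma_1+\star\sigma_7-\star\sigma_{27};
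\end{equation}
see \cite[Propn.10.3.5]{Jo}, where the inverse map is differentiated. Note that
$J\sigma\w\psi=\frac34\varphi\w\sigma$. Differentiating the first identity in
\eqref{alg} therefore gives
\begin{equation}\label{vol}
\tfrac{\di}{\di t}\vol_t=\tfrac14\,\varphi_t\w\dot\psi_t
\end{equation}
along any curve of positive $4$-forms.

The map $Q_2$ is essentially the second derivative of $\Theta$, as pointed out in
\cite{NS}. We need the exact relation.

\begin{lema}\label{R}
For $\alpha\in\Lambda^4_{27}$ let
$R(\alpha):=\frac{\di^2}{\di t^2}\big|_{t=0}\Theta(\psi+t\alpha)$. Then
\eqref{Q2} has the unique solution
\begin{equation*}
Q_2(\alpha)=R(\alpha)+\tfrac14|\alpha|^2\varphi .
\end{equation*}
\end{lema}
\begin{proof}
Along $\psi_t=\psi+t\alpha$ we have $\dot\varphi_0=-\star\alpha$, so by \eqref{vol}
the second derivative of $\vol_t$ at $t=0$ is $-\frac14|\alpha|^2\vol$.
Differentiating $\varphi_t\w(v\ip\psi_t)=-4\,v\ip\vol_t$ twice gives
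\begin{equation*}
R(\alpha)\w(v\ip\psi)-2\,(\star\alpha)\w(v\ip\alpha)=|\alpha|^2\,v\ip\vol
=-\tfrac14|\alpha|^2\varphi\w(v\ip\psi),
\end{equation*}
which is \eqref{Q2}. The solution is unique because the forms $w\w(v\ip\psi)$ span
the tangent space to the orbit of $\psi$, which is all of $\Lambda^4$.
\end{proof}

\subsection{The Lie derivative}
Applying \eqref{J} and \eqref{vol} to the flow of a vector field $X$ shows that
every $G_2$ structure satisfies
\begin{equation}\label{lie}
\li_X\varphi=J(\li_X\psi),\qquad \varphi\w\li_X\psi=4\,\li_X\vol .
\end{equation}
We draw two consequences. The first is the well-known fact that $\di\varphi$ has no
component of type $7$ when $\di\psi=0$, see \cite[Propn.1]{Br}.

\begin{lema}\label{bianchi}
Let $(\varphi',\psi')$ be any $G_2$ structure with $\di\psi'=0$. Then
\begin{equation*}
(\di\varphi'-\tau_0\psi')\w(X\ip\psi')=0\qquad\text{for all vector fields }X.
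\end{equation*}
\end{lema}
\begin{proof}
Apply $\di$ to $\varphi'\w(X\ip\psi')=-4X\ip\vol'$. As
$\di(X\ip\psi')=\li_X\psi'$, we obtain
\begin{equation*}
\di\varphi'\w(X\ip\psi')=\varphi'\w\li_X\psi'-4\,\li_X\vol',
\end{equation*}
which vanishes by \eqref{lie}. Moreover
$2\,\psi'\w(X\ip\psi')=X\ip(\psi'\w\psi')=0$.
\end{proof}

From now on $\varphi$ satisfies \eqref{str}. Thus $\di\psi=0$ and
$\li_X\psi=\di(X\ip\psi)$. We write $(\cdot,\cdot)$ for the $L^2$-product, and
$\perp$ always refers to it. The second consequence has a nearly K\"ahler
counterpart in \cite[\S3]{Fos}.

\begin{lema}\label{killing}
If $(\li_X\psi)_7=0$ then $\li_X\psi=0$.
\end{lema}
\begin{proof}
Put $\sigma=\li_X\psi$ and $\eta=\li_X\varphi$, so that $\eta=J\sigma$ and
$\di\eta=\tau_0\sigma$. Since $\eta_7=0$ we have $\eta\w\varphi=0$, hence
\begin{equation*}
0=\di(\eta\w\varphi)=\tau_0(\sigma\w\varphi-J\sigma\w\psi)
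=\tfrac{\tau_0}{4}\,\sigma\w\varphi .
\end{equation*}
Thus $\sigma_1=0$ as well, and $\eta=-\star\sigma$. By Cartan's formula
\begin{equation*}
-(\sigma,\sigma)=\int_M\eta\w\sigma
=\int_M\di(X\ip\varphi)\w\sigma+\tau_0\int_M(X\ip\psi)\w\sigma .
\end{equation*}
The first integral on the right vanishes because $\sigma$ is closed, and the second
because $\sigma_7=0$.
\end{proof}

\section{Deformation theory}
\subsection{Curves of $G_2$ structures}
For a positive $4$-form $\psi'$ put $N(\psi'):=\di\Theta(\psi')-\tau_0\psi'$. The
linearisation of $N$ at $\psi$ is
\begin{equation*}
P\sigma:=\di J\sigma-\tau_0\sigma .
\end{equation*}
It preserves the space $\Z$ of closed $4$-forms. It vanishes on $\F_4\subseteq\Z$
and, by \eqref{lie}, on all Lie derivatives $\li_X\psi$. If $\alpha\in\F_4$ and
$\psi_t=\psi+t\alpha+\frac{t^2}{2}\beta+O(t^3)$, the chain rule gives
\begin{equation}\label{taylor}
N(\psi_t)=\tfrac{t^2}{2}\big(P\beta+\di R(\alpha)\big)+O(t^3).
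\end{equation}

\begin{lema}\label{lead}
Let $\psi_t$ be a curve of closed positive $4$-forms with $\psi_0=\psi$ and
$N(\psi_t)=t^k\rho+O(t^{k+1})$. Then $\rho_7=0$. In particular
\begin{equation*}
(P\beta)_7=0\ \text{ for }\beta\in\Z,\qquad
(\di R(\alpha))_7=0\ \text{ for }\alpha\in\F_4 .
\end{equation*}
\end{lema}
\begin{proof}
By Lemma \ref{bianchi} we have $N(\psi_t)\w(X\ip\psi_t)=0$. The coefficient of
$t^k$ is $\rho\w(X\ip\psi)$, so $\rho_7=0$ by \eqref{seven}. Apply this to
$\psi+t\beta$ with $k=1$ and to $\psi+t\alpha$ with $k=2$.
\end{proof}

\subsection{The operator $\di\star$}
Let $C:=\di\star:\Omega^4(M)\to\Z$. Stokes' theorem gives
\begin{equation}\label{stokes}
(\di\eta,\sigma)=\int_M\eta\w C\sigma
\qquad\text{for }\eta\in\Omega^3(M),\ \sigma\in\Omega^4(M).
\end{equation}
Hence $C$ is symmetric, and $C^2=\di\di^\star$, which equals $\Delta$ on $\Z$.
Moreover
\begin{equation}\label{pair}
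(\di\eta,\gamma)=-\tau_0\int_M\eta\w\gamma
\qquad\text{whenever } C\gamma=-\tau_0\gamma .
\end{equation}
For $\gamma\in\F_4$ and any $\sigma\in\Omega^4(M)$ we have
$J\sigma\w\gamma=\widehat\sigma\w\gamma=-\langle\sigma,\gamma\rangle\vol$. So
\eqref{pair} yields
\begin{equation}\label{nec}
P\sigma\perp\F_4\qquad\text{and}\qquad D\sigma\perp\F_4 .
\end{equation}
The next lemma contains all the analysis needed for Theorem \ref{main}.

\begin{lema}\label{hodge}
Let $W\subseteq\Z$ be a linear subspace containing $(C+\tau_0)\Z$, and let
$W^\perp$ be its orthogonal in $\Z$. Then $\Z=W\oplus W^\perp$, and
$C\gamma=-\tau_0\gamma$ for all $\gamma\in W^\perp$.
\end{lema}
\begin{proof}
The operator $\Delta-\tau_0^2$ is elliptic and self-adjoint, and it preserves the
Hodge decomposition $\Omega^4(M)=\Z\oplus\di^\star\Omega^5(M)$. Thus there is an
orthogonal splitting
\begin{equation*}
\Z=(\Delta-\tau_0^2)\Z\oplus H,\qquad H:=\Z\cap\ker(\Delta-\tau_0^2),
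\end{equation*}
with $H$ finite dimensional. The first summand equals $(C+\tau_0)(C-\tau_0)\Z$, so
it lies in $W$. Hence $W=(\Delta-\tau_0^2)\Z\oplus(W\cap H)$, and $W^\perp$ is the
orthogonal complement of $W\cap H$ in $H$. This proves the first claim. If
$\gamma\in W^\perp$ then $(C+\tau_0)\gamma$ lies in $\Z$ and, $C$ being symmetric,
is orthogonal to $\Z$. So it vanishes.
\end{proof}

\subsection{The image of $P$}
By Lemma \ref{lead} and \eqref{nec}, the elements of $P\Z$ are closed, have no
component of type $7$ and are orthogonal to $\F_4$. The main step is the converse.

\begin{pro}\label{image}
Let $\rho\in\Z$ satisfy $\rho_7=0$ and $\rho\perp\F_4$. Then $\rho=P\beta$ for some
$\beta\in\Z$.
\end{pro}
\begin{proof}
Consider the subspace
\begin{equation*}
W:=P\Z+\{\li_X\psi:X\in\Gamma(TM)\}\subseteq\Z .
\end{equation*}
For a function $f$ we have $\di(f\varphi)=\tau_0f\psi+\di f\w\varphi$, hence
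$J\,\di(f\varphi)=\frac34\tau_0f\varphi-\nabla f\ip\psi$ and
\begin{equation*}
P\,\di(f\varphi)=-\tfrac{\tau_0}{4}\,\di(f\varphi)-\li_{\nabla f}\psi .
\end{equation*}
So $W$ contains $\di(f\varphi)$. It also contains $\di(X\ip\psi)$, and therefore
\begin{equation}\label{inc}
\di(\Omega^3_1\oplus\Omega^3_7)\subseteq W .
\end{equation}
For $\beta\in\Z$ the components of type $27$ cancel in $\star\beta+J\beta$, so
\begin{equation*}
(C+\tau_0)\beta=-P\beta+\di\big(\tfrac74\star\beta_1+2\star\beta_7\big)\in W .
\end{equation*}
Thus Lemma \ref{hodge} applies. Any $\gamma\in W^\perp$ satisfies
$C\gamma=-\tau_0\gamma$, and \eqref{pair} and \eqref{inc} show that
$\int_M\eta\w\gamma=0$ for all $\eta\in\Omega^3_1\oplus\Omega^3_7$. This means that
$\gamma\in\Omega^4_{27}$. Hence $W^\perp\subseteq\F_4$.

Since $\rho\perp\F_4$ and $\Z=W\oplus W^\perp$, it follows that $\rho\in W$, say
\begin{equation*}
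\rho=P\beta+\li_X\psi\qquad\text{with }\beta\in\Z .
\end{equation*}
Now $\rho_7=0$ by assumption and $(P\beta)_7=0$ by Lemma \ref{lead}. Hence
$(\li_X\psi)_7=0$, and $\li_X\psi=0$ by Lemma \ref{killing}.
\end{proof}

\section{Proof of Theorem \ref{main}}
Fix $\alpha\in\F_4$. For $\gamma\in\F_4$ we have $\varphi\w\gamma=0$, so Lemma
\ref{R} and \eqref{pair} give
\begin{equation}\label{Kpair}
(\di R(\alpha),\gamma)=(\di Q_2(\alpha),\gamma)=-\tau_0\,\mathbb K(\alpha)\gamma .
\end{equation}

\medskip
\noindent(b)$\Rightarrow$(c). By \eqref{nec} the form $\di Q_2(\alpha)=-D\psi_2$ is
orthogonal to $\F_4$. So $\mathbb K(\alpha)=0$ by \eqref{Kpair}.

\medskip
\noindent(c)$\Rightarrow$(a). The closed form $\di R(\alpha)$ has no component of
type $7$ by Lemma \ref{lead}, and it is orthogonal to $\F_4$ by \eqref{Kpair}.
Proposition \ref{image} provides $\beta$ with $P\beta=-\di R(\alpha)$. The form
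$\psi_t=\psi+t\alpha+\frac{t^2}{2}\beta$ is positive for small $t$, and
$N(\psi_t)=O(t^3)$ by \eqref{taylor}.

\medskip
\noindent(a)$\Rightarrow$(b). This is a change of normalisation. By \eqref{taylor}
there is $\beta$ with $P\beta+\di R(\alpha)=0$. Comparing $\widehat\sigma$ with
$J\sigma$ we find
\begin{equation*}
D\sigma=P\sigma-\tfrac14\,\di\big(\langle\sigma,\psi\rangle\varphi\big).
\end{equation*}
Together with Lemma \ref{R} and \eqref{lie} this gives
\begin{equation*}
D\beta+\di Q_2(\alpha)=\di(h\varphi),\qquad
D(\li_Y\psi)=-\di\big((\dv Y)\varphi\big),\qquad D\psi=-2\,\di\varphi,
\end{equation*}
where $h:=\frac14(|\alpha|^2-\langle\beta,\psi\rangle)$ and $Y$ is any vector
field. Write $h=\dv Y+c$, with $c$ the mean value of $h$. Then
$\psi_2:=\beta+\li_Y\psi+\frac c2\psi$ solves $D\psi_2=-\di Q_2(\alpha)$.
\qed

\begin{rema}
\begin{itemize}
\item[(i)] The argument works at every order. Let $\psi_t$ be as in Lemma
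\ref{lead}, with $k\geq1$. Subtracting $t^k\beta$ from $\psi_t$ replaces $\rho$ by
$\rho-P\beta$. So the error of order $k$ can be removed in this way if and only if
$\rho\perp\F_4$.
\item[(ii)] The symbol $\sigma\mapsto\xi\w\widehat\sigma$ of $D$ has rank $20$ on
the $35$-dimensional space $\Lambda^4$, for $\xi\neq 0$. It is therefore not
injective, contrary to what is stated in Section 3.1 of the arXiv version of
\cite{NS}, and a Fredholm alternative for $D$ cannot be read off from it. The proof
above applies elliptic theory only to $\Delta$.
\end{itemize}
\end{rema}

\section{Unnormalised deformations}
This section is not used in the proof of Theorem \ref{main}. It shows that
Proposition \ref{image} also recovers the description of infinitesimal deformations
in \cite{AlS}, again without properness. Hence nothing is lost by working in
$\F_4$.

\begin{coro}
We have $\ker P=\{\li_X\psi:X\in\Gamma(TM)\}\oplus\F_4$. For $\alpha\in\F_4$, the
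element $\li_X\psi+\alpha$ is the velocity at $t=0$ of a curve through $\psi$ with
$N(\psi_t)=O(t^3)$ if and only if $\mathbb K(\alpha)=0$.
\end{coro}
\begin{proof}
Both summands lie in $\ker P$, and they are orthogonal by \eqref{pair}. The
operator $X\mapsto\li_X\psi$ has injective symbol $X\mapsto\xi\w(X\ip\psi)$, since
the annihilator $\mathfrak g_2\subseteq\mathfrak{so}(7)$ of $\psi$ contains no
endomorphism of rank one. On a closed manifold, the image of an operator with
injective symbol and the orthogonal of this image together span all smooth sections
of the target bundle \cite{BE}. As $\F_4$ is finite dimensional, it remains to show
that any $\sigma\in\ker P$ orthogonal to both summands vanishes.

For such $\sigma$, for any $X$ and for $\gamma\in\F_4$, the symmetry of $C$ gives
\begin{equation*}
(C\sigma,X\w\varphi)=-(\sigma,\li_X\psi)=0,\qquad
(C\sigma,\gamma)=-\tau_0(\sigma,\gamma)=0 .
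\end{equation*}
Hence $C\sigma=P\beta$ for some $\beta$, by Proposition \ref{image}. Using
\eqref{stokes}, then Stokes' theorem and $J\sigma\w\beta=J\beta\w\sigma$, we get
\begin{equation*}
\tau_0(\sigma,\sigma)=(\di J\sigma,\sigma)=\int_MJ\sigma\w P\beta
=\int_MJ\beta\w P\sigma=0 .
\end{equation*}
Finally, pulling a curve $\psi_t$ back by the time $t$ flow of $\pm X$ changes its
velocity by $\pm\li_X\psi$ and preserves the condition $N(\psi_t)=O(t^3)$. So the
last claim follows from Theorem \ref{main}.
\end{proof}

\end{document}
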